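\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dlog}{\mathop{\mathrm{dlog}}}
\newcommand{\res}{\mathop{\mathrm{Res}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\tw}{\widetilde{\omega}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent {\bf Proof.}}{$\Box$\medskip}

\begin{document}

\title{Exact polynomials and supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficients of the powers of a Laurent polynomial satisfy the Gauss congruences modulo $p^r$. In certain examples, such as the Ap\'ery numbers, the congruences hold modulo $p^{2r}$ or $p^{3r}$. We give a criterion for this in any number of variables. The triviality of a symbol in Milnor $K$-theory yields the modulus $p^{2r}$, and a second equation in the polylogarithmic complex yields $p^{3r}$. The first condition holds for all sparse resultants and $A$-polynomials, and it implies the second one for hyperplane arrangements over totally real fields. We obtain complete characterizations for plane curves with rational components (modulus $p^{2r}$) and for products of linear forms (both moduli).
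\end{abstract}

\section{Introduction}

Given $f\in\Q[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $c(k,\mathbf m)$ be the coefficient of $x^{\mathbf m}$ in $f^k$. We say that $f$ has \emph{order $s$} at a prime $p$ if
\begin{equation}\label{eq:order}
c(p^rk,p^r\mathbf m)\equiv c(p^{r-1}k,p^{r-1}\mathbf m) \pmod{p^{sr}}\qquad\mbox{for all } k,r\geq1,\ \mathbf m\in\Z^n.
\end{equation}
Every polynomial with integral coefficients has order one at every prime. These are the Gauss congruences. For $s\geq2$ one speaks of supercongruences, and they are rare.

The oldest example is $f=1+x$, which has order three for $p\geq5$ by Jacobsthal's refinement of Wolstenholme's theorem. Another one is given by the Ap\'ery numbers $\sum_j\binom kj^2\binom{k+j}j$, which are the coefficients $c(k,(k,k))$ for
\[ f=(1+x)(1+y)(1+x+y). \]
Their supercongruences were proved by Beukers \cite{Be} and Coster \cite{Cos}. In contrast, the constant terms of the powers of
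\begin{equation}\label{eq:squares}
(1+x+y)\left(1+\frac1x+\frac1y\right)
\end{equation}
satisfy the congruences modulo $p^{2r}$, but in general not modulo $p^{3r}$.

Straub \cite{St} discovered that such congruences may hold for all the Taylor coefficients of a rational function. Further families were treated by Osburn, Sahu, and Straub \cite{OSS} and by Gorodetsky \cite{Gor}. The proofs start from an explicit sum of binomial coefficients. For order one there is a structural result: Beukers, Houben, and Straub \cite{BHS} proved the Gauss congruences for all Jacobians of logarithms. For higher order, it has been an open problem to find the property of $f$ that is responsible for (\ref{eq:order}). The closest general result that we know concerns order two in dimension one. It is an observation of Kontsevich that a curve with trivial symbol in $K_2$ gives rise to series with this kind of integrality (see \cite{KS}, and \cite{SVW} for related results).

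In this work we give a criterion for orders two and three in every dimension (Theorems \ref{thm:two} and \ref{thm:three}). Its hypotheses are equations among wedge products. Equations of this type were used by Rodriguez-Villegas \cite{RV} and Lal\'{\i}n \cite{La} to compute Mahler measures by successive applications of Stokes Theorem. We use this technique with $p$-adic forms, and each application gains one factor $p^r$. For all but finitely many primes, we deduce the following.
\begin{itemize}
\item Every exact polynomial with a vertex coefficient $\pm1$ has order two (Theorem \ref{thm:exact}). This includes all sparse resultants and the $A$-polynomials of all knots.
\item A two-variable polynomial whose components are rational curves has order two if and only if its edge polynomials are, up to sign, products of cyclotomic polynomials (Theorem \ref{thm:plane}).
\item A product of rational linear forms has order three if and only if, up to sign, it is a product of forms with coefficients $0,\pm1$ (Theorem \ref{thm:linear}).
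\end{itemize}
We do not prove that the criterion is necessary in general. Section \ref{sec:last} says what remains open.

\section{Background}

We collect here the algebraic results that we need, and we construct the $p$-adic forms.

\subsection{Constant terms}

Let $K$ be a number field and $F=K(x_1,\dots,x_n)$. We expand the elements of $F$ in $K((x_1))\cdots((x_n))$, and we define $\res\,(h\,\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_n}{x_n})$ as the constant term of $h$. Write $\Lambda^j=\bigwedge^jF^*\otimes\Q$. An element $\eta\in\Lambda^n$ determines a logarithmic $n$-form $\dlog\eta$, and we set
\[ A(u)=\res\,(u\dlog\eta),\qquad u\in F^*. \]

Let $\pp$ be an unramified prime of $K$ above $p$. We denote by $W$ the completed local ring at $\pp$ and by $\Fr$ its Frobenius automorphism.

\begin{defn}
Let $\Gamma\subset F^*$ be a finitely generated group. The pair $(\Gamma,\eta)$ has order $s$ if, for all but finitely many $\pp$,
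\[ A(u^{p^r})\equiv\Fr\,A(u^{p^{r-1}})\pmod{p^{sr}W}\qquad\mbox{for all }u\in\Gamma,\ r\geq1. \]
\end{defn}
For $\eta=x_1\wedge\dots\wedge x_n$ and $u=f^kx^{-\mathbf m}$ this is (\ref{eq:order}). Other choices of $\eta$ give the Jacobians of \cite{BHS}.

From now on $p\geq n+6$. Consider
\[ R=\varprojlim_m\,(W/p^m)((x_1))\cdots((x_n)),\qquad \varphi\left(\sum c_{\mathbf m}x^{\mathbf m}\right)=\sum\Fr(c_{\mathbf m})x^{p\mathbf m}. \]
The ring $R$ is $p$-adically complete and torsion free, $R/pR$ is a field, and $\varphi$ lifts its Frobenius endomorphism. Any given element of $F^*$ is a unit of $R$ for all but finitely many $\pp$. Differential forms will be $R$-linear combinations of wedge products of the $\dd x_i/x_i$. Exact $n$-forms have residue zero.

For $g\in R^*$ define
\[ \ell_g=\frac1p\log\frac{g^p}{\varphi(g)}\in R,\qquad \omega_g=\frac{\dd g}g,\qquad \tw_g=\omega_g-\dd\ell_g=\frac1p\,\frac{\dd\varphi(g)}{\varphi(g)}. \]
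These are additive in $g$. The form $\tw_g$ is obtained by applying $\varphi$ to the coefficients of $\omega_g$.

\subsection{Polylogarithmic complexes}

All the groups in this section are tensored with $\Q$. For a field $E$ of characteristic zero, $\mathcal B_2(E)$ is generated by symbols $\{v\}$, $v\in E\setminus\{0,1\}$, subject to the five-term relations
\begin{equation}\label{eq:five}
\{x\}-\{y\}+\left\{\frac yx\right\}-\left\{\frac{1-x^{-1}}{1-y^{-1}}\right\}+\left\{\frac{1-x}{1-y}\right\}=0,\qquad x\neq y.
\end{equation}
We put $\{0\}=\{1\}=\{\infty\}=0$. The last differential in Goncharov's complex of weight $w\geq2$ (see \cite{Gon}) is
\[ \delta:\mathcal B_2(E)\otimes{\textstyle\bigwedge^{w-2}}E^*\rightarrow{\textstyle\bigwedge^w}E^*,\qquad \{v\}\otimes Y\mapsto v\wedge(1-v)\wedge Y. \]
Its cokernel is the Milnor group $K^M_w(E)$. The elements of its kernel will be called cocycles, and the linear combinations of the elements $\{v\}\otimes v\wedge Y$ will be called coboundaries. Let $H(E,w)$ be the group of cocycles modulo coboundaries, and let $H(E,1)=0$. We write $(\{v\}\otimes Y)\wedge u=\{v\}\otimes Y\wedge u$.

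A discrete valuation with uniformizer $\pi$ gives a residue map $\partial$, which is a morphism of complexes. If the $y_i$ are units, it sends $\{v\}\otimes\pi\wedge y_1\wedge\cdots$ to $\{\bar v\}\otimes\bar y_1\wedge\cdots$ and $\{v\}\otimes y_1\wedge y_2\wedge\cdots$ to zero. We will use the following results.
\begin{itemize}
\item[(M)] (Milnor \cite{Mi}) The group $K^M_w(E)$ injects into $K^M_w(E(t))$, and its image is the common kernel of the residues at the closed points of the affine line. Together with the existence of transfers, this shows that $K_w^M(E)$ injects into $K^M_w(E')$ for any extension $E'$. Also, $y_1\wedge\dots\wedge y_w$ is trivial in $K^M_w(E)$ if $y_1+\dots+y_w=1$.
\item[(G)] (Garland \cite{Ga}) $K^M_w(\overline\Q)=0$ for $w\geq2$.
\item[(B)] (Borel \cite{Bo}, Suslin \cite{Su}) $H(K,2)=0$ if $K$ is a totally real number field.
\item[(R)] (Rudenko \cite{Ru}; Suslin \cite{Su} for $w=2$) A class in $H(E(t),w)$ whose residues in $H(E_P,w-1)$ vanish at all the closed points $P$ of the affine line comes from $H(E,w)$.
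\end{itemize}

\subsection{$p$-adic polylogarithms}

Following Coleman \cite{Col}, let
\[ L_j(v)=\lim_{N\to\infty}\frac1{1-v^{p^N}}\sum_{0<m<p^N,\ p\nmid m}\frac{v^m}{m^j}. \]
The limit exists in the $p$-adic completion of $\Z_p[v,(1-v)^{-1}]$. This ring embeds in $\Z_p[[v]]$, where $L_j(v)=\sum_{p\nmid m}v^m/m^j$. Hence
\[ v\frac{\dd}{\dd v}L_j=L_{j-1},\qquad L_1(v)=\frac1p\log\frac{1-v^p}{(1-v)^p}. \]
Replacing $m$ by $p^N-m$ gives $L_2(1/v)=-L_2(v)$. We also need the rational functions $\Li_{-m}(z)=(z\frac{\dd}{\dd z})^m\frac z{1-z}$ for $m\geq0$.

Suppose that $v$ and $1-v$ are units of $R$, and write $a=\ell_v$, $b=\ell_{1-v}$. For $j=1,2,3$ define
\[ Q_j(v)=L_j(v)+\sum_{i\geq j}\frac{p^{i-j}a^i}{i!}\,\Li_{j-i}(\varphi(v)),\qquad D(v)=Q_2(v)+\frac{ab}2. \]
The series converge in $R$. These are variants of the functions that appear in the computation of syntomic regulators by Besser and de Jeu \cite{BdJ}.

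\begin{lem}\label{lem:Q}
We have $Q_1=-b$ and
\[ \dd Q_2=-b\,\omega_v+a\,\tw_{1-v},\qquad \dd Q_3=Q_2\,\omega_v+\frac{a^2}2\,\tw_{1-v}. \]
\end{lem}
\begin{proof}
Put $M_j=p^{-j}\Li_j(\varphi(v))$ for $j\leq0$, and $N_j=Q_j-L_j=\sum_{i\geq j}a^iM_{j-i}/i!$. Since $v^p=\varphi(v)\e^{pa}$, Taylor's formula gives $N_1=\frac1p\log\frac{1-\varphi(v)}{1-v^p}$. Adding $L_1$ we get $Q_1=-b$.

We have $\dd M_j=M_{j-1}\tw_v$ and $M_0\tw_v=-\tw_{1-v}$. Thus, for $j=2,3$,
\[ \dd N_j=N_{j-1}\,\dd a+\left(N_{j-1}-\frac{a^{j-1}}{(j-1)!}M_0\right)\tw_v=N_{j-1}\,\omega_v+\frac{a^{j-1}}{(j-1)!}\,\tw_{1-v}. \]
Now add $\dd L_j=L_{j-1}\omega_v$.
\end{proof}

As a consequence,
\begin{equation}\label{eq:dD}
\dd D(v)=\ell_v\left(\omega_{1-v}-\tfrac12\dd\ell_{1-v}\right)-\ell_{1-v}\left(\omega_v-\tfrac12\dd\ell_v\right),
\end{equation}
which depends linearly on $v\wedge(1-v)$. This computation is valid in any complete torsion free ring with a lift of Frobenius and a derivation.

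\begin{lem}\label{lem:five}
The function $D$ satisfies (\ref{eq:five}) whenever $x$, $y$, $1-x$, $1-y$, and $x-y$ are units of $R$.
\end{lem}
\begin{proof}
We first prove
\begin{equation}\label{eq:abel}
D(X)+D(Y)-D(XY)=D(w_1)+D(w_2),\qquad w_1=\frac{X(1-Y)}{1-XY},\quad w_2=\frac{Y(1-X)}{1-XY},
\end{equation}
when $X$, $Y$, $1-X$, $1-Y$, and $1-XY$ are units. Let $T$ be the completion of the ring obtained from $R[s]$ by inverting $(1-sX)(1-sY)(1-s^2XY)$, with $\varphi(s)=s^p$. It embeds in $R[[s]]$. Replace $X,Y$ by $sX,sY$. Each of the five arguments $v$ is then a positive power of $s$ times a unit of $T$, and $1-v$ is a unit of $T$. Since $\ell_s=0$, the definition shows that $D(v)$ lies in $T$, and that it vanishes at $s=0$.

The five elements $v\wedge(1-v)$ satisfy the relation (\ref{eq:abel}). Apply (\ref{eq:dD}) in the completion of $T[s^{-1}]$, with the derivation $s\,\partial/\partial s$. We find that the difference of the two sides of (\ref{eq:abel}) is independent of $s$. Hence it is zero, and we may set $s=1$.

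Next, replacing $v$ by $1/v$ changes $(a,b)$ into $(-a,b-a)$. We have $\Li_0(1/z)=-1-\Li_0(z)$, and $\Li_{-m}(1/z)=(-1)^{m+1}\Li_{-m}(z)$ for $m\geq1$. It follows that $Q_2(1/v)=-Q_2(v)-a^2/2$, and so $D(1/v)=-D(v)$.

Let $C(w)=D(w)+D(1-w)$. Inverting $X$ and $Y$ changes $(w_1,w_2)$ into $(1-w_2,1-w_1)$. Adding the two instances of (\ref{eq:abel}) gives $C(w_1)+C(w_2)=0$. Since $X=w_1/(1-w_2)$ and $Y=w_2/(1-w_1)$, this holds whenever $w_i$, $1-w_i$, and $1-w_1-w_2$ are units. Given $w$, choose $w'\in\Z$ such that $w'$, $1-w'$, $1-2w'$, and $1-w-w'$ are units. Then $2C(w')=0$, and therefore $C(w)=0$.

Finally, (\ref{eq:five}) follows from (\ref{eq:abel}) with $X=x$, $Y=y/x$, and from $C(w_1)=0$.
\end{proof}

\subsection{Regulators}

We add a variable $t$ and consider forms $\alpha=\alpha_0(t)+\dd t\wedge\alpha_1(t)$. We say that $\alpha$ is \emph{relative} if $\alpha_0(0)=\alpha_0(1)=0$. For an $(n+1)$-form let $I(\alpha)=\int_0^1\res\alpha_1(t)\,\dd t$. For an $n$-form $\gamma$ we have Stokes Theorem,
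\begin{equation}\label{eq:stokes}
I(\dd\gamma)=\res\gamma_0(1)-\res\gamma_0(0).
\end{equation}

The closed form
\[ \ho_g=\omega_g-\dd(t\,\ell_g) \]
is additive in $g$. It restricts to $\omega_g$ at $t=0$ and to $\tw_g$ at $t=1$. We extend it to wedge products by $\ho(g_1\wedge\dots\wedge g_j)=\ho_{g_1}\wedge\dots\wedge\ho_{g_j}$. The integral of this form with respect to $t$ is a version of Kato's syntomic regulator on Milnor $K$-theory \cite{Ka}.

When $v$ and $1-v$ are units, define
\begin{eqnarray*}
\sigma_v&=&-ta\,\ho_{1-v}+tb\,\omega_v+\dd(tQ_2),\\
\tau_v&=&tQ_2\,\ho_v-\tfrac12t^2a^2\,\ho_{1-v}+t^2ab\,\omega_v-\dd\big(t(Q_3-aQ_2)\big).
\end{eqnarray*}

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item The forms $\sigma_v$ and $\tau_v$ are relative, and
\[ \dd\sigma_v=\ho_v\wedge\ho_{1-v},\qquad \dd\tau_v=\sigma_v\wedge\ho_v. \]
\item If $\sum\pm\{v_i\}$ is a relation as in Lemma \ref{lem:five}, then $\sum\pm\sigma_{v_i}=\dd h$, where $h\in R[t]$ has degree at most two and vanishes at $t=0$ and $t=1$.
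\item If $v,c\in W$, then $\sigma_v\wedge\ho_c=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Both forms vanish at $t=0$. By Lemma \ref{lem:Q}, their restrictions to $t=1$ are
\[ -a\tw_{1-v}+b\omega_v+\dd Q_2=0,\qquad \left(Q_2\omega_v+\tfrac12a^2\tw_{1-v}-\dd Q_3\right)+a\left(b\omega_v-a\tw_{1-v}+\dd Q_2\right)=0. \]
Using $\omega_v\wedge\omega_{1-v}=0$, we get
\[ \ho_v\wedge\ho_{1-v}=-\dd(ta)\wedge\ho_{1-v}+\dd(tb)\wedge\omega_v=\dd\sigma_v, \]
\[ (-ta\,\ho_{1-v}+tb\,\omega_v)\wedge\ho_v=-ta\,\dd(ta)\wedge\ho_{1-v}+\dd(t^2ab)\wedge\omega_v. \]
The second identity gives $\dd\tau_v=\sigma_v\wedge\ho_v$.

For the second statement, the form $\sum\pm\sigma_{v_i}$ is closed by the first one, and it vanishes at $t=0$. So it equals $\dd h$, where $h$ is the integral from $0$ to $t$ of its $\dd t$-coefficient. The $\dd t$-coefficient of $\sigma_v$ is $tab+Q_2$. Hence $h(1)=\sum\pm D(v_i)=0$.

In the third statement both factors are multiples of $\dd t$.
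\end{proof}

\section{The case of order two}\label{sec:two}

Fix $u\in R^*$ and $\kappa=p^r$, and let
\[ G=u^\kappa\exp(-t\kappa\,\ell_u). \]
Then $\dd G=\kappa\,G\,\ho_u$. Also $G=u^\kappa$ at $t=0$ and $G=\varphi(u)^{\kappa/p}$ at $t=1$.

Suppose that the coefficients of an $(n+1)$-form $\alpha$ lie in $R[t]$ and have degree at most $n+3$. We claim that
\begin{equation}\label{eq:integral}
I(G\alpha)\in W.
\end{equation}
Indeed, $I(G\alpha)$ is a convergent sum of $W$-multiples of the numbers $\kappa^j/(j!\,(j+i+1))$ with $0\leq i\leq n+3$. The valuation of $\kappa^j/j!$ is at least $j/2$. If $p$ divides $j+i+1$, then $j\geq2$, and $j+i+1\leq j+p-2\leq p^{j/2}$. This proves the claim. All the forms to which we apply (\ref{eq:integral}) satisfy the bound on the degree.

Now apply (\ref{eq:stokes}) to $\gamma=G\,\ho(\eta)$. At $t=0$ its residue is $A(u^\kappa)$. At $t=1$ the form is obtained by applying $\varphi$ to the coefficient of $u^{\kappa/p}\dlog\eta$. Therefore
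\begin{equation}\label{eq:first}
\Fr\,A(u^{\kappa/p})-A(u^\kappa)=\kappa\,I\big(G\,\ho(u\wedge\eta)\big).
\end{equation}
Together with (\ref{eq:integral}), this gives the Gauss congruences. To go further we observe that, for a relative $n$-form $\beta$, Stokes Theorem applied to $G\beta$ yields
\begin{equation}\label{eq:parts}
I(G\,\dd\beta)=-\kappa\,I(G\,\ho_u\wedge\beta).
\end{equation}
So we would like $\ho(u\wedge\eta)$ to have a relative primitive.

Let $u_1,\dots,u_m$ generate $\Gamma$, and assume that
\begin{equation}\label{eq:cond1}
u_i\wedge\eta=\delta\Delta_i,\qquad \Delta_i\in\mathcal B_2(F)\otimes\Lambda^{n-1},\qquad i=1,\dots,m.
\end{equation}
Represent each $\Delta_i$ by a finite sum of terms $\{v\}\otimes Y$. The identities (\ref{eq:cond1}) involve finitely many elements of $F^*$ and finitely many rational coefficients. We discard the finitely many $\pp$ for which one of these elements is not a unit of $R$, or one of these coefficients is not integral.

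For $u=\prod u_i^{k_i}$ let $\Delta=\sum k_i\Delta_i$. Define $\sigma(\{v\}\otimes Y)=\sigma_v\wedge\ho(Y)$ and extend by linearity. By Lemma \ref{lem:forms}, the form $\sigma(\Delta)$ is relative and $\dd\sigma(\Delta)=\ho(u\wedge\eta)$. Equations (\ref{eq:first}) and (\ref{eq:parts}) give
\begin{equation}\label{eq:second}
\Fr\,A(u^{\kappa/p})-A(u^\kappa)=\pm\kappa^2\,I\big(G\,\sigma(\Delta\wedge u)\big).
\end{equation}
The right-hand side lies in $\kappa^2W$ by (\ref{eq:integral}), and the set of discarded primes does not depend on $u$ or $r$. We have shown the following.

\begin{thm}\label{thm:two}
If $u\wedge\eta$ is trivial in $K^M_{n+1}(F)$ for all $u\in\Gamma$, then $(\Gamma,\eta)$ has order two.
\end{thm}

\subsection{The case of exact polynomials}

In this section and the next, $\eta=x_1\wedge\dots\wedge x_n$. We call a Laurent polynomial $f$ \emph{exact} if $\eta$ is trivial in $K^M_n(\overline\Q(Z))$ for every component $Z$ of the hypersurface $f=0$ in the torus. This is the first of the conditions used in \cite{La}. A vertex coefficient of $f$ is the coefficient at a vertex of its Newton polytope.

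\begin{thm}\label{thm:exact}
Let $f\in\Q[x_1^{\pm1},\dots,x_n^{\pm1}]$ be exact, with a vertex coefficient equal to $\pm1$. Then $f\wedge\eta$ is trivial in $K^M_{n+1}(\Q(x_1,\dots,x_n))$, and $f$ has order two at all but finitely many primes.
\end{thm}
\begin{proof}
Let $E=\overline\Q(x_1,\dots,x_{n-1})$. Suppose that a class $\xi\in K^M_w(E(x_n))$ has no residues along the divisors of the torus. By (M), $\xi=\xi_0+\xi_1\wedge x_n$ with $\xi_0,\xi_1$ defined over $E$. Taking residues along the divisors that do not involve $x_n$, we see that $\xi_0$ and $\xi_1$ have no residues on the torus of dimension $n-1$. By induction, $\xi$ is a sum of wedge products of the $x_i$ with classes defined over $\overline\Q$.

Since $f$ is exact, this applies to $\xi=f\wedge\eta$. By (G), $\xi=c\wedge\eta$ for some $c\in\overline\Q^*\otimes\Q$. After a monomial change of variables, we may assume that the given vertex is the lowest monomial of $f$ in the lexicographic order. Taking residues successively along $x_n=0,\dots,x_1=0$, we find that $c$ is the class of its coefficient, which is trivial. So $\xi=0$, and by (M) this also holds over $\Q$.

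Now apply Theorem \ref{thm:two} to the group generated by $f,x_1,\dots,x_n$.
\end{proof}

The next examples do not come with any formula in terms of binomial coefficients. For the exactness of resultants, compare \cite{La,La2}.

\begin{cor}
The following polynomials have order two at all but finitely many primes:
\begin{enumerate}
\item the $A$-polynomial of any knot, normalized to have a vertex coefficient $1$;
\item the sparse resultant of finite sets $S_0,\dots,S_d\subset\Z^d$, each with at least two elements, whenever the resultant variety is a hypersurface. In particular, this holds for the generic determinant of any size.
\end{enumerate}
\end{cor}
\begin{proof}
The $A$-polynomial is exact by \cite{CCGLS}.

The vertex coefficients of a sparse resultant are $\pm1$ by \cite{Stu}. Its variables are the coefficients $c_{i,s}$ of the equations
\[ \sum_{s\in S_i}c_{i,s}z^s=0,\qquad i=0,\dots,d. \]
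By (M), it suffices to show that the wedge product of all the $c_{i,s}$ is trivial on the irreducible variety that these equations define in the variables $(c,z)$. Choose $s_i\in S_i$. For fixed $i$, the functions $-c_{i,s}z^{s-s_i}/c_{i,s_i}$ with $s\neq s_i$ add up to $1$, so their wedge product is trivial. Hence $\bigwedge_{s\neq s_i}(c_{i,s}/c_{i,s_i})$ lies in the ideal of the Milnor ring generated by $z_1,\dots,z_d$. A product of $d+1$ elements of this ideal is zero. Finally, the wedge product of all the $c_{i,s}$ is a multiple of this product.
\end{proof}

\subsection{The two-variable case}

We now go in the opposite direction. The terms of $f$ on an edge of its Newton polytope may be written as $x^{\mathbf m_0}P(x^{\mathbf e})$, with $\mathbf e$ primitive and $P(0)\neq0$. We call $P$ an edge polynomial of $f$. The next lemma holds in any number of variables.

\begin{lem}\label{lem:edges}
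If $f$ has order two at infinitely many primes, then its vertex coefficients are $\pm1$ and the roots of its edge polynomials are roots of unity.
\end{lem}
\begin{proof}
If $c$ is a vertex coefficient and $p$ is a large prime at which $f$ has order two, then $c^{p^r}\equiv c^{p^{r-1}}$ modulo $p^{2r}$. This means that $p^r\ell_c\equiv0$ modulo $p^{2r}$ for all $r$. So $\ell_c=0$ and $c=\pm1$.

The coefficients of $P^k$ are coefficients of $f^k$, so an edge polynomial $P$ also has order two at $p$. Up to sign, $P=\prod(1-\alpha z)^{n_\alpha}$. For $p$ large, the $n_\alpha$ are prime to $p$, and the $\alpha$ are units of an unramified ring $W$ that are distinct modulo $p$.

Let $U(\sum c_jz^j)=\sum c_{pj}z^j$. For $g\in\Z_p[[z]]$ we have $U(\varphi(g)h)=g\,U(h)$. With $\kappa=p^r$,
\[ P^\kappa-\varphi(P)^{\kappa/p}=P^\kappa(1-\e^{-\kappa\ell_P})\equiv\kappa P^\kappa\ell_P\pmod{\kappa^2}. \]
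Thus the hypothesis gives
\begin{equation}\label{eq:U}
U^r(P^{p^r}\ell_P)\equiv0\pmod{p^r}.
\end{equation}
The coefficient of $z^{pj}$ in $\ell_{1-\alpha z}$ is $-\alpha^{pj}(1-\e^{-pj\ell_\alpha})/(pj)$. Therefore, for $i\geq1$,
\begin{equation}\label{eq:U2}
U^i\ell_P\equiv-\sum_\alpha n_\alpha\ell_\alpha\frac{\alpha^{p^i}z}{1-\alpha^{p^i}z}\pmod{p^i}.
\end{equation}

Suppose that some $\ell_\alpha$ is nonzero. Let $\nu$ be the smallest valuation of an $\ell_\alpha$, and take $r=2\nu+1$. Modulo $p^{\nu+1}$ we have $P^{p^r}\equiv\varphi^{\nu+1}(P^{p^\nu})$. Moreover $p^\nu$ divides $U^{\nu+1}\ell_P$ by (\ref{eq:U2}), and $P^{p^\nu}\equiv\varphi^\nu(P)$ modulo $p$. Hence
\[ U^r(P^{p^r}\ell_P)\equiv U^\nu\big(P^{p^\nu}\,U^{\nu+1}\ell_P\big)\equiv P\cdot U^r\ell_P\pmod{p^{\nu+1}}. \]
The right-hand side is nonzero modulo $p^{\nu+1}$, because the poles in (\ref{eq:U2}) are distinct modulo $p$. This contradicts (\ref{eq:U}). So $\Fr(\alpha)=\alpha^p$ for every $\alpha$, and $\alpha$ is a root of unity.
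\end{proof}

\begin{thm}\label{thm:plane}
Let $f\in\Q[x^{\pm1},y^{\pm1}]$ be nonzero, and assume that all the components of $f=0$ over $\overline\Q$ are rational curves. The following are equivalent.
\begin{enumerate}
\item $f$ has order two at all but finitely many primes.
\item $f$ has order two at infinitely many primes.
\item The vertex coefficients of $f$ are $\pm1$, and the roots of its edge polynomials are roots of unity.
\end{enumerate}
\end{thm}
\begin{proof}
In view of Lemma \ref{lem:edges}, we only need to show that the third statement implies the first. On each component, the tame symbols of $x\wedge y$ are, up to sign, powers of roots of the edge polynomials (see \cite{RV}). So they are torsion. Since the component is rational, $x\wedge y$ is trivial by (M) and (G). Now apply Theorem \ref{thm:exact}.
\end{proof}

\section{The case of order three}

We return to a general pair $(\Gamma,\eta)$ satisfying (\ref{eq:cond1}). In order to apply Stokes Theorem once more in (\ref{eq:second}), we need a relative primitive of $\sigma(\Delta\wedge u)$. Note that $\Delta\wedge u$ is a cocycle, because $u\wedge\eta\wedge u=0$.

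We say that an element of $\mathcal B_2(F)\otimes\Lambda^n$ is \emph{null} if it is a linear combination of coboundaries and of terms $\{v\}\otimes c\wedge Y$ with $v,c\in K$. Assume that
\begin{equation}\label{eq:cond2}
\Delta_i\wedge u_j+\Delta_j\wedge u_i\quad\mbox{is null for all }i,j.
\end{equation}
With our chosen representatives, each of these elements is a finite rational combination of terms of three kinds:
\[ \{v\}\otimes v\wedge Y,\qquad \rho\otimes Y\ \mbox{ with $\rho$ a five-term relation},\qquad \{v\}\otimes c\wedge Y\ \mbox{ with }v,c\in K. \]
We discard finitely many more primes, so that the coefficients are integral and Lemma \ref{lem:forms} applies to all these terms. By that lemma, $\sigma$ sends them respectively to
\[ \dd\big(\tau_v\wedge\ho(Y)\big),\qquad \dd\big(h\,\ho(Y)\big),\qquad 0. \]
Since
\[ \Delta\wedge u=\frac12\sum_{i,j}k_ik_j(\Delta_i\wedge u_j+\Delta_j\wedge u_i), \]
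we get $\sigma(\Delta\wedge u)=\dd\beta$, where $\beta$ is relative and has coefficients in $R[t]$ of degree at most $n+2$. Then (\ref{eq:second}) and (\ref{eq:parts}) give
\[ \Fr\,A(u^{\kappa/p})-A(u^\kappa)=\pm\kappa^3\,I(G\,\ho_u\wedge\beta)\in\kappa^3W. \]
This establishes our second criterion.

\begin{thm}\label{thm:three}
If there are elements $\Delta_i$ satisfying (\ref{eq:cond1}) and (\ref{eq:cond2}), then $(\Gamma,\eta)$ has order three.
\end{thm}

\subsection{The case of hyperplane arrangements}

For arrangements over totally real fields, the second equation can always be solved. Let $L\subset F^*$ be the group generated by the nonzero polynomials of degree at most one. We say that an element of $\bigwedge^wF^*$, or of $\mathcal B_2(F)\otimes\bigwedge^{w-2}F^*$, is \emph{linear} if it can be written with all its wedge factors in $L$. No condition is imposed on the factor in $\mathcal B_2(F)$.

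\begin{thm}\label{thm:arr}
Let $K$ be totally real, let $\Gamma\subset L$ be finitely generated, and let $\eta\in\Lambda^n$ be linear. If $u\wedge\eta$ is trivial in $K^M_{n+1}(F)$ for all $u\in\Gamma$, then $(\Gamma,\eta)$ has order three.
\end{thm}
\begin{proof}
We prove two claims by induction on $n$. Both are clear for $n=0$. Let $E=K(x_1,\dots,x_{n-1})$. The letters $\lambda,\mu$ will denote polynomials of degree at most one in $x_1,\dots,x_{n-1}$.

\medskip
\emph{Claim 1. A linear element $\xi\in\Lambda^w$ that is trivial in $K^M_w(F)$ is equal to $\delta\Delta$ with $\Delta$ linear.} (For $w\leq1$ this means that $\xi=0$.)

For $\lambda\neq\mu$ we have
\[ \delta\left\{\frac{x_n-\lambda}{\mu-\lambda}\right\}=\frac{x_n-\lambda}{\mu-\lambda}\wedge\frac{x_n-\mu}{\mu-\lambda}. \]
This allows us to lower the number of factors involving $x_n$ in any term that has at least two of them. Modulo images of linear elements, we may therefore write
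\[ \xi=\xi_0+\sum_\lambda\xi_\lambda\wedge(x_n-\lambda), \]
with $\xi_0$ and the $\xi_\lambda$ linear over $E$. Taking the residue at $x_n=\lambda$ shows that $\xi_\lambda$ is trivial in $K^M_{w-1}(E)$. Then $\xi_0$ is trivial in $K^M_w(E)$ by (M). The induction hypothesis applies to all of them.

\medskip
\emph{Claim 2. Every linear cocycle $Z$ of weight $w\geq2$ is cohomologous to a sum of terms $Z_0\wedge Y$, where $Z_0$ is a cocycle over $K$ of some weight $w_0\geq2$, and $Y\in\bigwedge^{w-w_0}L$.}

Regard $F$ as $E(x_n)$. The residues of $Z$ on the affine line are supported at finitely many points $x_n=\lambda$, and there are none if $w=2$. They are linear cocycles over $E$, so they are cohomologous to sums $Z_\lambda$ of the required form. With suitable signs,
\[ Z'=Z-\sum_\lambda\pm Z_\lambda\wedge(x_n-\lambda) \]
is a linear cocycle whose residues are all trivial in cohomology. By (R), it is cohomologous to a cocycle $Z''$ over $E$. Now take the wedge product with $x_n$, followed by the residue at $x_n=0$. This operation preserves coboundaries. It sends $Z''$ to $\pm Z''$, and it sends $Z'$ to a linear cocycle over $E$. So $Z''$ is cohomologous to a linear cocycle over $E$, to which the induction hypothesis applies.

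\medskip
By Claim 1, we may solve (\ref{eq:cond1}) with linear $\Delta_i$. The element $\Delta_i\wedge u_j+\Delta_j\wedge u_i$ is then linear. It is a cocycle, since
\[ u_i\wedge\eta\wedge u_j+u_j\wedge\eta\wedge u_i=0. \]
Apply Claim 2 to it. The terms with $w_0=2$ vanish by (B), and the terms with $w_0\geq3$ are null by definition. Thus (\ref{eq:cond2}) holds, and Theorem \ref{thm:three} applies.
\end{proof}

\begin{thm}\label{thm:linear}
Let $f_1,\dots,f_m$ be nonzero polynomials of degree at most one in $x_1,\dots,x_n$, with coefficients in $\{0,1,-1\}$. For $\mathbf k\in\Z^m$ and $\mathbf m\in\Z^n$, let $c(\mathbf k,\mathbf m)$ be the coefficient of $x^{\mathbf m}$ in the expansion of $f_1^{k_1}\cdots f_m^{k_m}$. Then, for all but finitely many $p$,
\[ c(p^r\mathbf k,p^r\mathbf m)\equiv c(p^{r-1}\mathbf k,p^{r-1}\mathbf m)\pmod{p^{3r}}\qquad\mbox{for all }\mathbf k,\ \mathbf m,\mbox{ and }r\geq1. \]
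Conversely, suppose that a product $f$ of polynomials of degree at most one with rational coefficients has order two at infinitely many primes. Then $f$ is a product of polynomials of the above type.
\end{thm}
\begin{proof}
On the hyperplane $f_j=0$, divide the equation by one of its terms. We obtain ratios of monomials which, with suitable signs, add up to $1$. Their wedge product is trivial by (M), and $\eta=x_1\wedge\dots\wedge x_n$ is a multiple of it. So $f_j$ is exact, and $f_j\wedge\eta$ is trivial by Theorem \ref{thm:exact}. The congruences follow from Theorem \ref{thm:arr}, applied to the group generated by the $f_j$ and the $x_i$.

For the converse, any two terms of a linear factor of $f$ span an edge of its Newton polytope, which is a simplex. A generic linear functional in the normal cone of this edge selects an edge of the Newton polytope of $f$. The corresponding edge polynomial is divisible by the binomial formed by the two terms. By Lemma \ref{lem:edges}, the ratio of their coefficients is $\pm1$. So each factor is proportional to a polynomial with coefficients $0,\pm1$. The remaining constant is $\pm1$, by the statement about the vertices in the same lemma.
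\end{proof}

For instance, let $\mathcal G$ be a graph without loops, and take the forms $x_i+x_j$ attached to its edges. Let $N(k,\mathbf m)$ count the orientations with outdegrees $\mathbf m$ of the graph obtained by replacing every edge of $\mathcal G$ with $k$ parallel edges. Then $N$ satisfies (\ref{eq:order}) with $s=3$ for all but finitely many $p$.

As a numerical illustration, take $f=(1+x+y)(1+x-y)(1-x+y)$. Then
\[ c(1,(1,1))=2,\qquad c(5,(5,5))=2252=2+18\cdot5^3. \]
The polynomial (\ref{eq:squares}), on the other hand, has order two by Theorem \ref{thm:plane}, but it is not covered by Theorem \ref{thm:linear}. The constant terms of its first and fifth powers are $3$ and $4653$, and their difference is divisible by $5^2$ but not by $5^3$.

\section{A few words about the converse}\label{sec:last}

Theorems \ref{thm:two} and \ref{thm:three} give sufficient conditions without any restriction on the dimension or on the geometry of the polynomials. We have proved necessity only in the situations of Theorems \ref{thm:plane} and \ref{thm:linear}, where the edges of the Newton polytope detect exactness.

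For a plane curve of positive genus, the symbol $x\wedge y$ may be nontrivial although all its tame symbols are torsion. Equation (\ref{eq:first}) expresses the failure of the congruences of order two through a $p$-adic regulator of the symbol. A general converse would thus need a nonvanishing theorem for these regulators, which we do not have. For the same reason, we do not know whether (\ref{eq:cond2}) is necessary for order three. Finally, the finite set of exceptional primes is determined by the solutions of (\ref{eq:cond1}) and (\ref{eq:cond2}), and we have not tried to make it as small as possible.

\end{document}
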